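\documentclass{amsart}
\usepackage{amssymb,tikz-cd,booktabs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathbf{U}}
\newcommand{\eU}{\widetilde{\mathbf{U}}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\eO}{\widetilde{\mathbf{O}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gsc}{\mathbf{G}_{\mathrm{sc}}}
\newcommand{\Ucyc}{\mathbf{U}_{\mathrm{cyc}}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathcal{V}}
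\newcommand{\oo}{\mathfrak{o}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\edge}{{\updownarrow}}
\newcommand{\st}{{\star}}
\newcommand{\act}{\rightsquigarrow}
\newcommand{\rat}{\rightarrowtail}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator*{\colim}{colim}

\title{Kan extensions and Segal conditions for categories of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Kan extension between categories of graphs preserves Segal presheaves. Right Kan extension from directed to undirected graphs does so, with arbitrary coefficients and in the enriched setting. It gives a right adjoint to the forgetful functor from modular $\infty$-operads to wheeled $\infty$-properads. More generally, we prove a necessary and sufficient criterion, which also characterizes the exponentiable maps of modular operads, wheeled properads, and properads. When the nodeless loop is admitted as a graph, right Kan extension from directed to undirected graphs preserves Segal presheaves of $n$-types exactly when $n\leq 2$.
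\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many kinds of generalized operads are presheaves on a category of graphs that satisfy a Segal condition. The category $\U$ of connected undirected graphs gives modular operads \cite{HRY1,HRY2}. The category $\OO$ of connected directed graphs gives wheeled properads, and its subcategory $\G$ of acyclic graphs gives properads \cite{HRYbook}. The categories $\U_0$ and $\Gsc$ of undirected and directed trees play the same role for augmented cyclic operads and dioperads. Presheaves of spaces give the homotopy-coherent versions.

A functor $f$ between two such categories induces adjunctions $f_!\dashv f^*\dashv f_*$ on presheaves. Hackney proved that for $f\colon\OO\to\U$ the functors $f_!$ and $f^*$ preserve Segal presheaves of sets \cite[Theorem 2]{Hac}. The same holds for spaces by a result of Haugseng and Kock \cite[Proposition 3.2.5]{HK}. Hackney asks for an enriched version. He does not treat $f_*$, noting only that it is unlikely to have a simple formula, since orientations cannot be pushed forward. The criterion of Chu and Haugseng \cite[Proposition 6.3]{CH} requires unique lifting of active maps and does not apply. Our first theorem supplies the third functor.

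\begin{mainthm}[Theorems \ref{thm:right}, \ref{thm:duals}, and \ref{thm:enriched}]\label{main:directed}
Let $f$ be one of the forgetful functors $\OO\to\U$, $\Gsc\to\U_0$, or $\G\to\U$.
\begin{enumerate}
\item The functor $f_*$ preserves Segal objects in every complete $\infty$-category.
\item The functors $f_*$ and $f^*$ preserve objects enriched in any small symmetric monoidal $\infty$-category. In the first two cases so does $f_!$.
\item If $Z$ is a Segal presheaf of spaces, then the colors of $f_*Z$ are the perfect pairings in $Z$, and the counit $f^*f_*Z\to Z$ is fully faithful.
\item On complete Segal presheaves of spaces, $f^*$ is fully faithful. Its essential image consists of the objects in which every color is dualizable.
\end{enumerate}
\end{mainthm}

In particular, the forgetful functor from modular operads to wheeled properads has both adjoints. Being conservative, it is both monadic and comonadic.

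One case of Theorem \ref{main:directed} is due to Barkan and Steinebrunner. They proposed in \cite{BS} that modular $\infty$-operads should embed in $\infty$-properads. The identification with the rigid $\infty$-properads, and the right adjoint given by the dualizable colors, appear in Steinebrunner's account of their work \cite[Theorem 3.19 and following]{Ste}, where subdivided graphs also play a role. For $\G\to\U$ and complete objects in spaces we are giving a proof of their result. Their announced work on cyclic $\infty$-operads may likewise overlap with the dioperadic case. In the strict setting, Shulman relates cyclic operads to polycategories with duals \cite{Shu}, and Drummond-Cole and Hackney construct a right adjoint from operads to cyclic operads \cite{DCH}.

The functor $\OO\to\U$ is one of many right fibrations over a category of graphs, and our main result treats all of them at once. Let $\eU$ be the extension of $\U$ by the nodeless loop $K$. For a graph $G$, let $\st_G$ be the star with the same boundary. If $G$ has a vertex and just one internal edge, let $G^m$ be obtained by inserting $m$ bivalent vertices in that edge. These graphs form a cosimplicial object over $G$. The cycles over $K$ form Connes' cyclic category $\La$, and together with $K$ they form the cone $\La^{\triangleright}$.

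\begin{mainthm}[Section \ref{sec:criterion}]\label{main:criterion}
Let $\D\to\eU$ and $f\colon\C\to\D$ be right fibrations, let $P$ be the presheaf on $\D$ classifying $f$, and let $0\leq n\leq\infty$. The functors $f_!$, $f^*$, and $f_*$ all preserve Segal presheaves of $n$-types if and only if $P$ is a Segal presheaf of $n$-types and the following maps are equivalences after $n$-truncation.
\begin{enumerate}
\item[(C1)] The map $|P(G^\bullet)|\to P(\st_G)$, for each object $G$ of $\D$ having a vertex and exactly one internal edge.
\item[(C2)] The map $\colim_{(\La^{\triangleright})^\op}P\to P(\st_0)$, for each nodeless loop in $\D$.
\end{enumerate}
Moreover, a map $P\to Q$ of Segal presheaves of $n$-types on $\U$ is exponentiable among such presheaves if and only if $\U_{/P}\to\U_{/Q}$ satisfies {\rm(C1)}.
\end{mainthm}

For $\D=\U$, condition (C1) concerns the composition and contraction maps
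\[
\int^{c}P(\underline a,c)\times P(c^\dagger,\underline b)\to P(\underline a,\underline b),
\qquad
\int^{c}P(\underline a,c,c^\dagger)\to P(\underline a),
\]
where the coends are taken over the underlying category of $P$. Wheeled properads are covered because they form a slice of modular operads. The version for properads is Theorem \ref{thm:properads}.

Theorem \ref{main:criterion} is a Conduch\'e criterion. Such criteria are due to Ayala and Francis for $\infty$-categories \cite{AF} and to Pisani for operads \cite{Pis}. Blom, Loubaton, and Ruit recently proved one for $\infty$-operads and, more generally, for weak Segal fibrations over robust algebraic patterns \cite{BLR}. The conditions above that involve loops have no operadic counterpart.

\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=small]
\Om\ar[rr]\dar && \Ucyc\dar\\
\Gsc\ar[rr]\dar && \U_0\dar\\
\G\rar & \OO\rar\dar & \U\dar\\
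& \eO\rar & \eU
\end{tikzcd}
\]
\caption{The categories of graphs considered in \cite{Hac}}\label{fig}
\end{figure}

Finally, we settle both Kan extensions for every functor in Hackney's diagram.

\begin{mainthm}[Appendix \ref{app:loops}]\label{main:table}
Let $f$ be a composite of one or more arrows in Figure \ref{fig}, and let $0\leq n\leq\infty$. The functor $f_!$ preserves Segal presheaves of $n$-types if and only if $f$ is one of
\[
\Om\to\Gsc,\quad \Om\to\G,\quad \Om\to\Ucyc,\quad \Om\to\U_0,\quad
\Gsc\to\U_0,\quad \OO\to\U,\quad \eO\to\eU.
\]
The functor $f_*$ preserves them in the following cases and no others.
\[
\begin{array}{ll}
\toprule
f & n\\ \midrule
\OO\to\U,\quad \G\to\U,\quad \Gsc\to\U_0 & \text{all}\\
\Om\to\Ucyc,\quad \Ucyc\to\U_0,\quad \Om\to\U_0 & \text{all}\\
\eO\to\eU & n\leq2\\
\OO\to\eO,\quad \U\to\eU,\quad \OO\to\eU,\quad \G\to\eU & n\leq1\\
\bottomrule
\end{array}
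\]
\end{mainthm}

Both bounds come from the classifying space $B\La\simeq BS^1$. The same computation shows that restriction from $\eU$ to $\U$ is an equivalence on Segal presheaves of $n$-types exactly when $n\leq1$. This confirms a suspicion voiced in \cite[Appendix C]{Hac}.

\subsection*{Further directions}
When $P$ is not Segal, we have only a sufficient condition for $f_*$ alone to preserve Segal objects (Corollary \ref{cor:sufficient}). The negative cases of Theorem \ref{main:table} concern Kan extension, and they do not exclude adjoints constructed in some other way. We do not treat disconnected graphs.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls what we need about graphs, and Section \ref{sec:ref} studies refinements of graphical maps. Theorem \ref{main:directed} is proved in Section \ref{sec:right} and Theorem \ref{main:criterion} in Section \ref{sec:criterion}. Appendix \ref{app:acyclic} adapts the criterion to properads. Appendix \ref{app:loops} deals with nodeless loops and proves Theorem \ref{main:table}.

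\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{Hac}, and all graphs are connected. A graph $G$ has a finite set $A_G$ of arcs with a free involution $\dagger$, a finite set $V_G$ of vertices, and a subset $D_G\subseteq A_G$ partitioned into the neighborhoods $\nb(v)$ of the vertices. Its boundary is $\eth(G)=A_G\setminus D_G$. The orbits $[a]$ of $\dagger$ form the set $E_G$ of edges, and $E_G^{\mathrm{in}}$ is the set of internal edges, those missing the boundary. We also allow the \textbf{nodeless loop} $K$, which has two arcs, no vertices, and empty boundary.

The \textbf{elementary} graphs are the edge $\edge$ and the stars, which have one vertex and no internal edges. The star with empty boundary is $\st_0$. An \textbf{embedding} is a map of graphs that is injective on vertices and bijective on each neighborhood; it may join two boundary edges into an internal one. The only embeddings out of $K$ are the isomorphisms. We write $\Emb(G)$ for the set of isomorphism classes of embeddings into $G$, and $\iota_v\colon\st_v\rat G$ for the embedding at a vertex.

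\begin{definition}[\cite{HRY1}]
A \textbf{graphical map} $\varphi\colon H\to G$ consists of an involutive function $\varphi_0\colon A_H\to A_G$ and a function $\varphi_1\colon V_H\to\Emb(G)$ such that:
\begin{enumerate}
\item[(i)] the vertex sets of the $\varphi_1(v)$ are pairwise disjoint;
\item[(ii)] $\varphi_0$ maps $\nb(v)^\dagger$ bijectively to the boundary of $\varphi_1(v)$;
\item[(iii)] if $\eth(H)$ is empty and every $\varphi_1(v)$ is an edge, then $G$ is a nodeless loop.
\end{enumerate}
These are the morphisms of $\eU$. Omitting the nodeless loops gives $\U$.
\end{definition}

An orientation of $G$ is an involutive function $A_G\to\{+,-\}$. Orientations form a Segal presheaf $\oo$, and $\OO=\U_{/\oo}$ and $\eO=\eU_{/\oo}$. The full subcategories $\Ucyc\subset\U_0\subset\U$ consist of the trees with non-empty boundary and of all trees. The full subcategories $\Om\subset\Gsc\subset\OO$ consist of the directed trees with exactly one output at each vertex and of all directed trees. We use the following facts from \cite{HRY1} and \cite[\S2, \S6, Appendices B and C]{Hac}.

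\begin{enumerate}
\item[(G1)] The \textbf{active} maps $\act$, those bijective on boundaries, and the \textbf{inert} maps $\rat$, the embeddings, form an orthogonal factorization system on $\eU$. The inert part of $\varphi$ is its \textbf{image}. Its vertex set is the disjoint union of those of the $\varphi_1(v)$. In a composite, $(\psi\varphi)_1(v)$ is the image of the restriction of $\psi$ to $\varphi_1(v)$. An active map from a star to $G$ is the same as a bijection of boundaries.
\item[(G2)] Suppose $H$ has a vertex. Active maps $\st_v\act H_v$ determine the substitution $H\act H\{H_v\}$, which is their iterated pushout along the $\iota_v$. The maps $H_v\to H\{H_v\}$ are inert, and every active map out of $H$ arises in this way. The edge set of $H\{H_v\}$ is the pushout of $E_H\leftarrow D_H\to\coprod_vE_{H_v}$.
\item[(G3)] Every map out of $K$ is an isomorphism. The other graphs that map to $K$ are $\st_0$, in a unique way, and the linear graphs and cycles. A map from one of the latter is a choice of direction, and sends every vertex to the edge.
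\item[(G4)] The category $\G$ is the subcategory of $\OO$ whose objects have no directed cycles and whose maps have convex image. Here an embedding is convex if it is injective and contains every directed path between two of its edges. The factorization system restricts to $\G$. All active maps between acyclic graphs, all embeddings of elementary graphs into acyclic graphs, and all maps between directed trees lie in $\G$. Acyclic graphs are closed under substitution.
\item[(G5)] The vertical arrows in Figure \ref{fig} are inclusions of sieves, and every arrow except $\G\to\OO$ is a discrete fibration.
\end{enumerate}

\begin{definition}
A \textbf{graph category} is a small $\infty$-category $\C$ with a right fibration to $\eU$ or to $\G$. Functors between graph categories are required to lie over $\eU$. The words active, inert, and elementary refer to underlying graphs. A presheaf $Z$ on $\C$ is \textbf{Segal} if for each object $c$ the map from $Z_c$ to the limit of $Z$ over the category $\C^\el_{/c}$ of inert maps from elementary objects is an equivalence.
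\end{definition}

Presheaves take values in spaces unless we say otherwise, and we identify objects with the presheaves they represent. The category $\C^\el_{/c}$ depends only on the underlying graph $H$ of $c$, so $f^*$ always preserves Segal objects. If $H$ has a vertex, the Segal condition reads
\begin{equation}\label{eq:segal}
Z_H\simeq\prod_{e\in E_H}Z_e\times_{\prod_{a\in D_H}Z_{[a]}}\prod_{v\in V_H}Z_{\st_v},
\end{equation}
and for the nodeless loop it reads $Z_K\simeq Z_\edge$. Points of $Z_\edge$ are \textbf{colors}. The fibers of $Z_{\st}\to\prod_eZ_e$ are the spaces of \textbf{operations}. A map of Segal presheaves is \textbf{fully faithful} if it induces equivalences on these fibers.

A \textbf{Segal $n$-type} is a Segal presheaf of $n$-types. A map of spaces is \textbf{$n$-connected} if its fibers have contractible $n$-truncation. Such maps are left orthogonal to $n$-truncated maps, and are closed under composition, base change, finite products, and colimits. A map to an $n$-type is $n$-connected precisely when it is an equivalence after $n$-truncation.

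The behavior of left Kan extension is known \cite[Proposition 3.2.5]{HK}.

\begin{lemma}\label{lem:left}
Let $f\colon\C\to\D$ be a right fibration of graph categories, classified by $P$. Then $f_!$ preserves Segal $n$-types if and only if $P$ is a Segal $n$-type.
\end{lemma}

\begin{proof}
The functor $f_!$ identifies presheaves on $\C$ with presheaves over $P=f_!(*)$. A presheaf $Z$ is Segal just when the squares formed by the Segal maps of $f_!Z$ and $P$ are pullbacks, and the fibers of $f_!Z\to P$ are the values of $Z$.
\end{proof}

\section{Refinements of graphical maps}\label{sec:ref}

\begin{definition}
A graphical map $\varphi\colon H\to G$ is \textbf{small} if its image is elementary. It is \textbf{fine} if $\varphi\iota_v$ is small for each vertex $v$. A \textbf{refinement} of $\varphi$ is a factorization $H\act H'\to G$ into an active map followed by a fine one. With the maps under $H$ and over $G$, refinements form a category $\Rf(\varphi)$.
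\end{definition}

Only elementary graphs embed in elementary graphs. Hence the small maps form a sieve in $\eU_{/G}$, and small maps are fine. Embeddings are fine, as is the restriction of a fine map along an embedding. The active-inert factorization is a terminal object of $\Rf(\varphi)$. If $\varphi$ is fine, then the trivial refinement is an initial object.

Let $I\in\U$ have a vertex, and fix a direction on each edge. For $\mathbf m\in\mathbb N^{E_I}$, the \textbf{subdivision} $I^{\mathbf m}$ is obtained by inserting $m_e$ new bivalent vertices in each edge $e$. Sending the new vertices to edges gives a fine active map $I^{\mathbf m}\act I$.

\begin{lemma}\label{lem:subdiv}
Subdivision gives an equivalence from $\De^{E_I}$ to the full subcategory of $\U_{/I}$ on the fine active maps.
\end{lemma}

\begin{proof}
If $H\act I$ is fine, then by (G2) the graph $I$ arises from $H$ by replacing some bivalent vertices with edges. So $H$ is a subdivision.

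Identify the chain of edges of $I^{\mathbf m}$ over $e$ with $[m_e]$. A map $\psi\colon I^{\mathbf m}\to I^{\mathbf m'}$ over $I$ preserves directions and gives functions $\theta_e\colon[m_e]\to[m'_e]$. The new vertex between $i-1$ and $i$ must be sent to an interval in the chain over $e$. By (ii) this interval runs from $\theta_e(i-1)$ to $\theta_e(i)$, so $\theta_e$ is monotone. An old vertex $v$ must be sent to a subdivision of $\st_v$. By (ii), each leg of that subdivision extends as far as $\theta_e(0)$ or $\theta_e(m_e)$, according to which end of $e$ is involved. Thus $\psi$ is determined by the $\theta_e$. Conversely, for any monotone $\theta_e$ these prescriptions satisfy (i)--(iii).
\end{proof}

Let $\De_\top\subset\De$ consist of the maps preserving the last element. It has the initial object $[0]$.

\begin{lemma}\label{lem:ref}
Let $\varphi\colon H\to G$ be a map in $\U$.
\begin{enumerate}
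\item If $H$ has a vertex, then $\Rf(\varphi)\simeq\prod_{v\in V_H}\Rf(\varphi\iota_v)$.
\item If $H$ is a star and the image $I$ of $\varphi$ has a vertex, then $\Rf(\varphi)\simeq\De^{E_I^{\mathrm{in}}}\times\De_\top^{\eth(I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G2), an active map $H\act H'$ over $G$ amounts to a family of active maps $\st_v\act H'_v$ over $G$. The map $H'\to G$ is fine just when all of the $H'_v\to G$ are. A map $H'\to H''$ under $H$ is a family of maps $H'_v\to H''$ under the $\st_v$. Each of these factors uniquely through $H''_v$ by orthogonality. This proves (1).

For (2), uniqueness of factorizations lets us replace $G$ by $I$. Each subdivision of $I$ receives a unique map from $H$ over $I$ that is active, and the maps of subdivisions under $H$ are the active ones. Direct the boundary edges outwards. A map in Lemma \ref{lem:subdiv} is then active precisely when $\theta_e$ preserves the last element for each boundary edge $e$.
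\end{proof}

\begin{lemma}\label{lem:loop}
Every map to $K$ other than $\st_0\to K$ is fine, and $\Rf(\st_0\to K)\simeq\La^\triangleright$.
\end{lemma}

\begin{proof}
The first claim is (G3). It follows that the refinements of $\st_0\to K$ are the directed cycles and the terminal object $K$. A map of directed cycles sends edges to edges and vertices to directed paths, and these paths together go once around the target. This is the usual description of $\La$, with $[m]$ the cycle having $m+1$ edges.
\end{proof}

The last lemma says that the Segal condition can be applied in stages.

\begin{lemma}\label{lem:cut}
Let $H\act H'=H\{H'_v\}$ be an active map in $\U$, where $H$ has a vertex. If $X$ is a Segal presheaf on $\U_{/H'}$, then
\[
X_{H'}\simeq\prod_{e\in E_H}X_e\times_{\prod_{a\in D_H}X_{[a]}}\prod_{v\in V_H}X_{H'_v}.
\]
\end{lemma}

\begin{proof}
Apply the Segal condition to $H'$ and to each $H'_v$. The vertices of $H'$ are those of the $H'_v$, so the comparison map is a base change of the analogous map in which each $X_J$ is replaced by $\prod_{e\in E_J}X_e$. It therefore suffices to show that the pushout of edge sets in (G2) is a homotopy pushout.

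The double mapping cylinder of $E_H\leftarrow D_H\to\coprod_vE_{H'_v}$ is a one-dimensional complex with all valences at most two. A circle in it would give a cycle in $H$ all of whose vertices are sent to edges. These vertices are bivalent, so the cycle would be all of $H$, contrary to (iii). Hence every component is contractible.
\end{proof}

\section{Right Kan extension and Segality}\label{sec:right}

Fix a functor $f\colon\C\to\D$ of graph categories and an object $d\in\D$. The comma category $\X=f\downarrow d$ is a graph category, and $(f_*Z)_d=\lim_{\X^\op}Z$. Each object of $\X$ has an underlying graphical map, so there are full subcategories $\X_\sm\subseteq\X_\fine\subseteq\X$ of small and fine objects. Taking colimits of representables over these three categories gives maps of presheaves on $\C$
\[
X_\sm\longrightarrow\Phi X\longrightarrow X=f^*d.
\]
For $x\in\X$, let $\Rf(x)$ be the category of active maps from $x$ to fine objects of $\X$.

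\begin{proposition}\label{prop:key}
\leavevmode
\begin{enumerate}
\item The Segal map of $f_*Z$ at $d$ is $\Map(X,Z)\to\Map(X_\sm,Z)$.
\item If $Z$ is a Segal presheaf on $\X$, then $\lim_{\X_\fine^\op}Z\to\lim_{\X_\sm^\op}Z$ is an equivalence.
\item The fiber of $\Phi X\to X$ over $x$ is the classifying space of $\Rf(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the map to $d$ from the colimit of the representables in $\D^\el_{/d}$. Its fiber over $\varphi\colon d'\to d$ is the classifying space of the category of factorizations of $\varphi$ through objects of $\D^\el_{/d}$. By orthogonality, these are the factorizations of the image of $\varphi$. This category has an initial object if $\varphi$ is small, and is empty otherwise. So the colimit is the sieve of small maps. Now use that $f^*$ preserves colimits.

(2) We show that $Z|_{\X_\fine}$ is right Kan extended from $\X_\sm$. Let $x$ be fine, and let $\mathbf J\subseteq\X_{/x}$ consist of the maps with small domain. Membership in $\mathbf J$ depends only on the inert part of a map. Thus the inert maps form a reflective, hence cofinal, subcategory $\mathbf J'\subseteq\mathbf J$. As $x$ is fine, $\mathbf J'$ contains $\X^\el_{/x}$. The Segal condition says that $Z|_{\mathbf J'}$ is right Kan extended from this subcategory. Therefore the limits of $Z$ over $\mathbf J$, $\mathbf J'$, and $\X^\el_{/x}$ agree, and the last is $Z_x$.

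(3) The fiber is the classifying space of $x\downarrow\X_\fine$. Restrictions of fine objects along inert maps are fine, so factorization makes $\Rf(x)$ a coreflective subcategory.
\end{proof}

\begin{corollary}\label{cor:sufficient}
If $\Rf(x)$ has $n$-connected classifying space for all $d$ and $x$, then $f_*$ preserves Segal $n$-types. It also preserves Segal objects in any complete $\infty$-category whose mapping spaces are $n$-types.
\end{corollary}

\begin{proof}
For Segal $Z$, the Segal map of $f_*Z$ is $\Map(X,Z)\to\Map(\Phi X,Z)$, and $\Phi X\to X$ is objectwise $n$-connected. The second statement follows from the first by the Yoneda lemma.
\end{proof}

Call a sieve \textbf{actively closed} if it contains the codomain of every active map whose domain it contains. The next statement is also a case of \cite[Proposition 6.3]{CH}.

\begin{corollary}\label{cor:closed}
Right Kan extension along the inclusion of an actively closed sieve preserves Segal presheaves.
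\end{corollary}

\begin{proof}
Each $\Rf(x)$ is the same as in the ambient category, so it has a terminal object.
\end{proof}

Let $E$ be the nerve of the contractible groupoid on $\{+,-\}$. Its category of simplices $\W$ is the category of non-empty words in $+$ and $-$. Orienting a subdivided edge amounts to choosing such a word. The natural maps
\begin{equation}\label{eq:contract}
w\longrightarrow w{+}{-}\longleftarrow{+}{-}
\end{equation}
given by concatenation show that $\W$ is weakly contractible.

For the rest of this section, $f\colon\C\to\D$ is one of the three functors in Theorem \ref{main:directed}.

\begin{theorem}\label{thm:right}
Every category $\Rf(x)$ is weakly contractible. Consequently, $f_*$ preserves Segal objects in any complete $\infty$-category.
\end{theorem}

\begin{proof}
Let $x$ consist of a map $\varphi\colon H\to G$ and an orientation $y$ of $H$. An object of $\Rf(x)$ is a refinement $H\act H'\to G$ with an orientation of $H'$ that restricts to $y$. When $\C=\G$, this orientation must be acyclic. By (G4), the morphisms are in every case all of the orientation-preserving maps of refinements.

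If $x$ is fine, then $\Rf(x)$ has an initial object. Otherwise $H$ has a vertex. By (G2), an orientation of $H'$ restricting to $y$ is a family of orientations of the $H'_v$ restricting to $y$ on the $\st_v$. If $H$ is acyclic, then $H'$ is acyclic just when all $H'_v$ are. By Lemma \ref{lem:ref}(1), we may therefore assume that $H$ is a star and that the image $I$ has a vertex.

Lemma \ref{lem:ref}(2) now splits $\Rf(x)$ as a product. Each boundary edge contributes the category of words with a prescribed last letter and maps preserving the last position, which has an initial object. The internal edges contribute a full subcategory of $\W^{E_I^{\mathrm{in}}}$. This is the whole category unless $\C=\G$, when it consists of the acyclic orientations.

A directed cycle must traverse some subdivided internal edge from end to end, which is impossible if its word contains both letters. So applying \eqref{eq:contract} to all internal edges at once stays within the subcategory, and contracts it.
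\end{proof}

\subsection{Colors and operations}

We have $\U_{/\edge}\simeq\De$, and $\oo$ restricts to $E$ on this category. A Segal presheaf $Z$ on $\C$ thus gives a Segal space $C(Z)$ over $E$, where $C(Z)_m$ is the sum of the values of $Z$ at all orientations of the linear graph with $m$ vertices. The fibers of $C(Z)$ over $+$ and $-$ are the underlying Segal space of $Z$ and its opposite.

We choose signs so that a morphism $(a,+)\to(b,-)$ is an operation $\beta$ with inputs $a,b$ and no outputs. Call $\beta$ a \textbf{perfect pairing}, and $a$ \textbf{dualizable}, if $\beta$ is invertible in $C(Z)$. This means that some operation with outputs $b,a$ and no inputs satisfies the two triangle identities with $\beta$, up to homotopy. A Segal presheaf is \textbf{complete} if its underlying Segal space is.

\begin{lemma}\label{lem:words}
A functor on $\W$ that inverts the maps preserving the first position inverts all maps.
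\end{lemma}

\begin{proof}
Write $u_j\colon w_j\to w$ for the inclusion of the $j$th letter of $w=w_0\cdots w_m$. If $w_j=w_0$, then $u_j$ is inverted. Indeed, it is a section of $w_0w_0\to w_0$ followed by a map $w_0w_0\to w$ preserving the first position.

Consider the inclusions of final segments $b\to ab\to bab\to abab$. The composite $b\to bab$ is inverted by the previous paragraph. So is $ab\to abab$, as one sees by precomposing with $u_0$. By two-out-of-six, $b\to ab$ is inverted. Every $u_j$ factors as $w_j\to w_0w_j\to w$, so it is inverted. Finally, any map $\theta$ satisfies $\theta u_0=u_{\theta(0)}$.
\end{proof}

\begin{proposition}\label{prop:ff}
Let $S$ be a star with edges $e_1,\dots,e_k$ and an orientation $y$. For every Segal presheaf $Z$ on $f\downarrow S$, the following square is a pullback.
\[
\begin{tikzcd}[row sep=small]
\lim_{(f\downarrow S)^\op}Z\rar\dar & Z_{(S,y)}\dar\\
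\prod_i\lim_{(f\downarrow e_i)^\op}Z\rar & \prod_iZ_{(e_i,y)}
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
All objects of $\X=f\downarrow S$ are trees. Those whose image is an edge form a sieve $j\colon\X_0\to\X$, the sum of the categories $f\downarrow e_i\simeq\W$. By Lemma \ref{lem:subdiv}, the remaining objects form a category $\X_1\simeq\W^k$. We read the words outwards from the central vertex.

The limit of $j_*j^*Z$ is the lower left corner of the square. Fix a point of it, and let $F$ be the corresponding fiber of $Z\to j_*j^*Z$. The fiber of the left vertical map is $\lim F$. As $F$ is terminal on the sieve $\X_0$, it is right Kan extended from $\X_1$. So this limit can be computed on $\X_1$.

At $x=(w^1,\dots,w^k)\in\X_1$, the value of $j_*j^*Z$ is the product of the values of $Z$ on the $k$ legs. By the Segal condition, $F$ inverts the inclusion of the central star of $x$, which is the tuple of first letters. Hence $F$ inverts all maps preserving first positions. Lemma \ref{lem:words}, applied in each variable, shows that $F$ inverts all maps in $\X_1$. Since $\X_1$ is weakly contractible, $\lim F\simeq F(S,y)$, and this is the fiber of the right vertical map.
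\end{proof}

\begin{theorem}\label{thm:duals}
Let $Z$ be a Segal presheaf on $\C$. Then $(f_*Z)_\edge$ is the space of perfect pairings in $Z$, and $f^*f_*Z\to Z$ is fully faithful. The adjunction $f^*\dashv f_*$ restricts to complete objects. There $f^*$ is fully faithful, with essential image the objects all of whose colors are dualizable.
\end{theorem}

\begin{proof}
We have $(f_*Z)_\edge=\Map_{/E}(E,C(Z))$. By \cite[Theorem 6.2]{Rezk}, maps from $E$ to a Segal space are the same as invertible morphisms in it. This identifies the colors. The counit is fully faithful by Proposition \ref{prop:ff}.

Suppose $Z$ is complete. On colors, the fiber of the counit over $a$ is the space of pairs consisting of a color $b$ and an equivalence $(a,+)\to(b,-)$. If it has a point $(b_0,\beta_0)$, composition with $\beta_0$ identifies it with the space of equivalences out of $(b_0,-)$ within the fiber of $C(Z)$ over $-$. That space is contractible by completeness. So $f^*f_*Z$ is the full subobject of $Z$ on the dualizable colors. It is therefore complete, and so is $f_*Z$, which has the same underlying Segal space.

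Let $M$ be a Segal presheaf on $\D$. The unit $M\to f_*f^*M$ is fully faithful by the triangle identity. On colors it is the map $M_\edge\to\Map(E,M|_{\De})$, which is an equivalence exactly when $M$ is complete. In that case the unit is an equivalence on elementary graphs, hence on all graphs.
\end{proof}

\subsection{Enrichment}

We use the presheaf model of enrichment developed for operads and properads in \cite{CHop,CHa}; see \cite{CHenr} for a general theory, including left Kan extensions.

Let $\V$ be a small symmetric monoidal $\infty$-category. There is a cartesian fibration $\D^\V\to\D$ with fiber $\V^{V_G}$ over $G$. Transport along $\varphi$ tensors together the labels in each $\varphi_1(v)$. For an object $z$ over $d$, cartesian lifts give a functor $\sigma_z\colon\D_{/d}\to\D^\V$. A presheaf $Z$ on $\D^\V$ is \textbf{enriched} if every $\sigma_z^*Z$ is Segal and, for each star and each coloring of its edges, the resulting presheaf of operations on $\V$ is representable. The same definitions apply to $\C^\V=\C\times_\D\D^\V$.

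\begin{theorem}\label{thm:enriched}
Restriction and right Kan extension along $f^\V\colon\C^\V\to\D^\V$ preserve enriched objects. So does left Kan extension when $f$ is $\OO\to\U$ or $\Gsc\to\U_0$.
\end{theorem}

\begin{proof}
The claim about restriction is immediate. In the two stated cases, $f^\V$ is a discrete fibration, and left Kan extension is the sum over orientations. It preserves the Segal condition by Lemma \ref{lem:left}. A coloring determines the orientation, so the presheaves of operations do not change.

For $z$ over $d$, the projection $f^\V\downarrow z\to f\downarrow d$ has a right adjoint given by cartesian lifts. Let $Z_z$ be the restriction of $Z$ along this right adjoint. It is a Segal presheaf on $f\downarrow d$. Right adjoints are cofinal, so $(f^\V_*Z)_z\simeq\lim Z_z$. Applying this to $z$ and all its cartesian transports identifies $\sigma_z^*f^\V_*Z$ with the right Kan extension of $Z_z$ along $f\downarrow d\to\D_{/d}$. This functor has the same comma categories as $f$, so $\sigma_z^*f^\V_*Z$ is Segal by Theorem \ref{thm:right} and Corollary \ref{cor:sufficient}.

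When $d$ is a star, Proposition \ref{prop:ff} applies to $Z_z$. It shows that the counit, which is natural in the label, identifies each presheaf of operations of $f^\V_*Z$ with one of $Z$. These are representable.
\end{proof}

\section{A criterion for right fibrations}\label{sec:criterion}

In this section $\A$ denotes $\eU$ or $\U$. We fix right fibrations $\D\to\A$ and $f\colon\C\to\D$, and assume that the presheaf $P$ classifying $f$ is a Segal $n$-type.

Let $d\in\D$ have underlying graph $G$, so that $\D_{/d}\simeq\A_{/G}$. By left Kan extension to $\A$, we may regard $X_\sm\to\Phi X\to X$ as maps of presheaves on $\A$ lying over $G$, or equivalently as maps of presheaves on $\A_{/G}$. From the latter viewpoint, $X$ is the restriction of $P$, and $\Phi X$ is the left Kan extension of the restriction of $X$ to the fine maps. As in Proposition \ref{prop:key}(3),
\[
(\Phi X)(\varphi)=\colim_{(H\act H'\to G)\in\Rf(\varphi)^\op}X_{H'}.
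\]

The first step is analogous to the extendability results of \cite[\S7]{CH}.

\begin{lemma}\label{lem:phi}
The presheaves $\Phi X$ and $\tau_{\leq n}\Phi X$ on $\A_{/G}$ are Segal.
\end{lemma}

\begin{proof}
The map $\Phi X\to X$ is an equivalence at fine maps, so $\Phi X$ satisfies the Segal condition there. The condition is vacuous at stars. By Lemma \ref{lem:loop}, we may therefore assume $G\in\U$ and consider $\varphi\colon H\to G$ where $H$ has a vertex.

Use Lemma \ref{lem:ref}(1) for the indexing category and Lemma \ref{lem:cut} for $X_{H'}$. The factors indexed by $E_H$ and $D_H$ are constant. Colimits of spaces commute with base change and with products in separate variables, so
\[
(\Phi X)(\varphi)\simeq\prod_{e}X_e\times_{\prod_aX_{[a]}}\prod_v(\Phi X)(\varphi\iota_v).
\]
This is \eqref{eq:segal}. The spaces $X_e$ are already $n$-types, so truncating the last factor gives an $n$-connected map from $(\Phi X)(\varphi)$ to an $n$-type. Thus $\tau_{\leq n}\Phi X$ also satisfies \eqref{eq:segal}.
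\end{proof}

\begin{lemma}\label{lem:oneedge}
Conditions {\rm(C1)} and {\rm(C2)} hold if and only if $\Phi X\to X$ is objectwise $n$-connected for every $d$.
\end{lemma}

\begin{proof}
If $G=K$, then by Lemma \ref{lem:loop} the only component that can fail to be an equivalence is the map in (C2). If $G$ has a vertex, then by Lemma \ref{lem:ref}(2) the component at $\st_G\act G$ is
\[
\gamma_d\colon\colim_{\mathbf m\in(\De^\op)^{E_G^{\mathrm{in}}}}X(G^{\mathbf m})\longrightarrow X(\st_G),
\]
where only internal edges are subdivided. So (C1) and (C2) are necessary.

Conversely, assume (C1). By Lemma \ref{lem:phi}, it suffices to check the components at stars. After replacing $d$ by an image, it suffices to check the maps $\gamma_d$. We induct on the number of internal edges, the case of a star being trivial.

Choose an internal edge. Let $J\rat G$ be the embedding that has this as its only internal edge and its ends as vertices. Collapsing $J$ to a vertex gives an active map $G/J\act G$. Write a subdivision of $G$ as $(\mathbf m,l)$, where $l$ refers to the chosen edge. Then $G^{(\mathbf m,l)}$ is obtained from $(G/J)^{\mathbf m}$ by substituting $J^l$, so Lemma \ref{lem:cut} gives a pullback
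\[
\begin{tikzcd}[row sep=small]
X(G^{(\mathbf m,l)})\rar\dar & X(J^l)\dar\\
X((G/J)^{\mathbf m})\rar & X(\st_J).
\end{tikzcd}
\]
Take the colimit over $l$. By (C1) the right map becomes $n$-connected, and hence so does the left map. The left map is natural in $\mathbf m$, and its colimit over $\mathbf m$ is again $n$-connected. Composing it with the map $\gamma$ for the restriction of $d$ to $G/J$ gives $\gamma_d$, and we conclude by induction.
\end{proof}

For the necessity of the conditions, we must produce enough Segal presheaves on $\C$. Say that a map of presheaves on $\A$ is a \textbf{local equivalence} if it is inverted by $\Map(-,W)$ for every Segal $n$-type $W$ on $\A$. Define local equivalences \textbf{over $G$} in the same way, using $\A_{/G}$.

\begin{lemma}\label{lem:test}
For every graph $G$, there is a Segal presheaf of sets $T$ on $\A$ and a monomorphism $t\colon G\to T$ with the following property. If a map of presheaves over $T$ is a local equivalence, then its pullback along $t$ is a local equivalence over $G$.
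\end{lemma}

\begin{proof}
Let $T_H$ be the set of pairs $\varphi=(\varphi_0,\varphi_1)$, where $\varphi_0\colon A_H\to A_G$ is involutive and $\varphi_1\colon V_H\to\Emb(G)\amalg\{\bot\}$ satisfies (ii) at the vertices not sent to $\bot$. This set contains the graphical maps, and embeddings act on it by composition.

Let $\psi\colon H'\to H$ be a graphical map, and let $\psi_v$ be an embedding representing $\psi_1(v)$. Put $(\psi^*\varphi)_0=\varphi_0\psi_0$. Let $(\psi^*\varphi)_1(v)$ be the image of $\psi_v^*\varphi$ if the latter is a graphical map, and $\bot$ otherwise. By (G1), this extends composition of graphical maps.

We claim that if $\alpha\colon H'\act H$ is active and $\alpha^*\varphi$ is graphical, then $\varphi$ is graphical. Each $\alpha_v^*\varphi$ is graphical, and every vertex of $H$ lies in exactly one $\alpha_v$. Thus $\varphi_1$ avoids $\bot$. Condition (i) for $\varphi$ follows from (i) for the $\alpha_v^*\varphi$ and for $\alpha^*\varphi$. For (iii), suppose $\eth(H)$ is empty and every $\varphi_1(w)$ is an edge. Then $\eth(H')$ is empty, and each $(\alpha^*\varphi)_1(v)$ is an edge or a nodeless loop. If one is a nodeless loop, then so is $G$. If all are edges, then $G$ is a nodeless loop by (iii) for $\alpha^*\varphi$.

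To check functoriality, let $\chi$ be composable with $\psi$, let $u$ be a vertex of its domain, and factor $\psi\chi_u=h\alpha$ with $\alpha$ active and $h$ inert. The definitions give $\chi_u^*\psi^*\varphi=\alpha^*h^*\varphi$. By the claim, this is graphical just when $h^*\varphi$ is, and then the two have the same image. Since $h$ represents $(\psi\chi)_1(u)$, we obtain $\chi^*\psi^*=(\psi\chi)^*$. The presheaf $T$ is Segal, because its elements are specified edge by edge and vertex by vertex.

The claim also says that $\A_{/G}$ is an actively closed sieve in $\A_{/T}$. Let $W$ be a Segal $n$-type on $\A_{/G}$. By Corollary \ref{cor:closed} and Lemma \ref{lem:left}, $t_*W$ corresponds to a map $W'\to T$ with $W'$ a Segal $n$-type on $\A$. For a presheaf $Y$ over $T$, the space $\Map_{/G}(t^*Y,W)$ is a fiber of $\Map(Y,W')\to\Map(Y,T)$. Local equivalences induce equivalences on both of these spaces.
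\end{proof}

\begin{lemma}\label{lem:detect}
If $X_\sm\to X$ is a local equivalence over $G$, then $\Phi X\to X$ is objectwise $n$-connected.
\end{lemma}

\begin{proof}
The map $X_\sm\to\Phi X$ is a local equivalence over $G$ by Proposition \ref{prop:key}(2), and so is $\Phi X\to\tau_{\leq n}\Phi X$. Hence $\tau_{\leq n}\Phi X\to X$ is a local equivalence over $G$. Both sides are Segal $n$-types by Lemma \ref{lem:phi}, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:criterion}]
Take $\A=\eU$. By Lemma \ref{lem:left}, we may assume that $P$ is a Segal $n$-type and consider only $f_*$. Conditions (C1) and (C2) are sufficient by Lemma \ref{lem:oneedge}, Proposition \ref{prop:key}(3), and Corollary \ref{cor:sufficient}.

Conversely, suppose that $f_*$ preserves Segal $n$-types. Every Segal $n$-type on $\A$ restricts to one on $\C$. By Proposition \ref{prop:key}(1), $X_\sm\to X$ is therefore a local equivalence. This map lies over $G$, so pulling it back along the monomorphism $t$ does not change it. By Lemma \ref{lem:test}, it is a local equivalence over $G$. Lemmas \ref{lem:detect} and \ref{lem:oneedge} now give (C1) and (C2).

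For the last statement, take $\A=\U$, and let $p\colon P\to Q$ be a map of Segal $n$-types on $\A$. If (C1) holds, then $p_*$ supplies a right adjoint to pullback along $p$. Conversely, suppose that this pullback functor has a right adjoint on Segal $n$-types. Let $L$ be the reflection of presheaves onto Segal $n$-types, and fix $d\colon G\to Q$. Both $d$ and $t$ extend uniquely over $LG$.

We first show that $N\to t^*LN$ is an equivalence whenever $N\rat G$ is the identity or an embedding of an elementary graph. It is a local equivalence over $G$ by Lemma \ref{lem:test}, and its target is a Segal $n$-type over $G$. So it is enough to see that $N$ is Segal over $G$. This is clear for the identity. In the other case, compatible lifts to $N$ of the edges and stars of a map $\varphi\colon H\to G$ define a pair $(\varphi'_0,\varphi'_1)$ satisfying (ii). Conditions (i) and (iii) follow from those for $\varphi$, because $G\in\U$. Thus the lifts assemble to a unique lift of $\varphi$, as required.

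Among Segal $n$-types, $LG$ is the colimit of the $LN$ for $N\in\A^\el_{/G}$. Pullback along $p$ preserves this colimit. Hence
\[
\colim_N\,(LN\times_QP)\longrightarrow LG\times_QP
\]
is a local equivalence, where the colimit is now formed in presheaves. By the previous paragraph and the proof of Proposition \ref{prop:key}(1), its pullback along $t$ is $X_\sm\to X$. Lemmas \ref{lem:test}, \ref{lem:detect}, and \ref{lem:oneedge} give (C1).
\end{proof}

\begin{example}
Let $R$ be a nontrivial abelian group. Define a Segal presheaf on $\U$ by $P_H=R^{V_H}$, where graphical maps act by summation. For a graph with two vertices, the map in (C1) is the equivalence $|B(R,R,R)|\to R$. For a loop, the source is the cyclic bar construction, and the map is the projection $R\times BR\to R$. So $P$ is exponentiable as a modular operad in sets, but not as a modular $\infty$-operad.
\end{example}

\appendix

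\section{Acyclic graphs and properads}\label{app:acyclic}

A single edge of an acyclic graph cannot always be contracted without creating a directed cycle. The criterion for properads therefore involves several edges at once.

\begin{theorem}\label{thm:properads}
Let $\D\to\G$ and $f\colon\C\to\D$ be right fibrations, with $f$ classified by a Segal $n$-type $P$. Then $f_*$ preserves Segal $n$-types if and only if
\[
\colim_{\mathbf m\in(\De^\op)^{E_G^{\mathrm{in}}}}P(G^{\mathbf m})\longrightarrow P(\st_G)
\]
is $n$-connected for every object $G$ of $\D$ with two vertices. The same condition characterizes the exponentiable maps of Segal $n$-types on $\G$.
\end{theorem}

\begin{proof}
We run Section \ref{sec:criterion} with $\A=\G$. Four points need comment.

First, in a refinement of a map in $\G$, the middle graph is a subdivision of the image, or is linear. With the induced orientation it is acyclic. By (G4), the categories of refinements computed in $\G$ and in $\U$ agree. Lemma \ref{lem:cut} uses $X$ only on $H'$, the $H'_v$, and elementary graphs, so it remains valid.

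Second, in Lemma \ref{lem:oneedge} we induct on the number of vertices. Order the vertices by directed paths, and choose $u<v$ with no vertex strictly between them. Let $J$ consist of $u$, $v$, and all edges incident to them. No directed path leaves $J$ and returns, so $J$ is convex and $G/J$ is acyclic. The proof then goes through with $l$ a multi-index.

Third, the orientation of $G$ gives a map $T\to\oo$ in Lemma \ref{lem:test}. So $T$ defines a Segal presheaf on $\OO$, which we restrict to $\G$. The subpresheaf $\G(-,G)$ consists of the graphical elements with convex image. It is actively closed, because precomposing with an active map does not change the image.

Finally, every embedding into an elementary graph is convex. Thus the lifts constructed in the proof of the exponentiability statement lie in $\G$.
\end{proof}

\section{Nodeless loops and the remaining functors}\label{app:loops}

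We use two standard facts about the cyclic category \cite[Appendix B]{NS}. Its classifying space is $B\La\simeq BS^1=K(\mathbb Z,2)$. For a cyclic space $Y$, the fiber of $\colim_{\La^\op}Y\to B\La$ is the realization of the underlying simplicial space.

\begin{proposition}\label{prop:two}
Right Kan extension along $\eO\to\eU$ preserves Segal $n$-types if and only if $n\leq2$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{main:criterion} with $P=\oo$. Condition (C1) holds for all $n$, since $\oo(G^\bullet)\cong\oo(\st_G)\times E$.

The restriction of $\oo$ to $\La$ has underlying simplicial set $E$, so its colimit is $B\La$. The set $\oo_K$ has two elements. The colimit over $(\La^\triangleright)^\op$ is therefore the pushout of the projections
\[
\{+,-\}\longleftarrow\{+,-\}\times B\La\longrightarrow B\La,
\]
which is the suspension of $K(\mathbb Z,2)$. This space is $2$-connected and has $\pi_3\cong\mathbb Z$. As $\oo(\st_0)$ is a point, (C2) holds exactly when $n\leq2$.
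\end{proof}

\begin{proposition}\label{prop:one}
Let $u$ be $\U\to\eU$ or $\OO\to\eO$. For $n\leq1$, the functors $u^*$ and $u_*$ are inverse equivalences on Segal $n$-types. On the domain of $u$ there is a complete Segal $2$-type $M$ that has no Segal extension along $u$.
\end{proposition}

\begin{proof}
If $d$ is not a nodeless loop, each $\Rf(x)$ has a terminal object. If $d$ is a nodeless loop, then by Lemma \ref{lem:loop} each $\Rf(x)$ has an initial object or is $\La$. As $B\La$ is simply connected, Corollary \ref{cor:sufficient} shows that $u_*$ preserves Segal $n$-types for $n\leq1$. Moreover, $u^*u_*\simeq\mathrm{id}$, and $u^*$ is conservative on Segal objects. So these functors are inverse equivalences.

Let $d$ be a nodeless loop, and put $X=u^*d$ and $M=\Phi X$. Then $M_{\st_0}=B\La$, while $M$ agrees with the presheaf of sets $X$ at all other graphs. By (G3), $M$ is a Segal $2$-type. Its underlying Segal space is constant, so it is complete.

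The presheaf $X_\sm$ is represented by an edge. By Proposition \ref{prop:key}(2), a map $M=\Phi X\to M$ is therefore determined by its value on the corresponding color. Suppose that $M=u^*\widetilde M$ with $\widetilde M$ Segal. That color then extends to a map $d\to\widetilde M$, which restricts to a map $X\to M$. The composite $M\to X\to M$ fixes the color, so it is homotopic to the identity. Evaluating at $\st_0$ makes $B\La$ a retract of a point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:table}]
We begin with $f_!$. The seven listed functors are discrete fibrations. Each is classified by $\oo$, by the terminal presheaf, or by the subpresheaf of one of these cut out by requiring one output at each vertex. For $\Om\to\G$, this uses that an acyclic graph with one output at each vertex is a rooted tree. These presheaves are Segal, so Lemma \ref{lem:left} applies. The other functors fall into three groups.
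\begin{itemize}
\item The domain contains no cycles, but the codomain is $\OO$, $\eO$, $\U$, or $\eU$. The presheaf represented by the edge is Segal on the domain. Its left Kan extension is again represented by the edge, and violates the Segal condition at a cycle.
\item The functor is $\OO\to\eO$, $\OO\to\eU$, or $\U\to\eU$. Then $f_!(*)$ is empty at the nodeless loop but not at the edge.
\item The functor is $\Gsc\to\G$ or $\Ucyc\to\U_0$. Then $f_!(*)$ is empty at some graph all of whose stars lie in the domain.
\end{itemize}

We turn to $f_*$. The first row of the table is Theorem \ref{thm:right}. The functor $\Om\to\Ucyc$ is classified by the presheaf of roots $G\mapsto\eth(G)$. This presheaf inverts active maps, so it satisfies (C1); compare \cite{DCH}. The sieve $\Ucyc\subset\U_0$ is actively closed, and $\Om\to\U_0$ is the composite of these two functors. The third row is Proposition \ref{prop:two}.

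For $n\leq1$, the fourth row follows from Proposition \ref{prop:one} and the first row. For $n\geq2$, the presheaf $u_*M$ extends $M$, so it is not Segal. If $g$ is $\OO\to\U$ or $\G\to\U$, then $M\simeq g_*g^*M$ by Theorem \ref{thm:duals}. Hence $(ug)_*g^*M$ is not Segal either.

It remains to show that the other functors fail for every $n$. For $\Om\to\Gsc$, let $G$ have one vertex with two outputs and no inputs, joined to a vertex with one input and no outputs. Then $\st_G$ lies in $\Om$ but no $G^m$ does, so (C1) fails.

Next suppose that $f$ goes from one of the four categories of trees to one of the five other categories. Let $G$ have two vertices, two edges from the first to the second, and one output at the second. If instead $f$ is $\G\to\OO$ or $\G\to\eO$, let $G$ be the directed cycle with one vertex. An acyclic graph mapping to this cycle is linear or is $\st_0$. In both situations, every object of $f\downarrow G$ is a tree, and $\st_G\act G$ is such an object.

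Let $Z$ be the Segal presheaf of sets $H\mapsto\mathbb Z^{V_H}$, with maps acting by summation. To each $\varphi\colon H\to G$ in $f\downarrow G$, assign the function sending $v$ to the first Betti number of $\varphi_1(v)$. Betti numbers add under substitution into a tree, so these functions define an element of $(f_*Z)_G$. It vanishes on all small objects and takes the value $1$ on $\st_G\act G$. By Proposition \ref{prop:key}(1), the Segal map of $f_*Z$ at $G$ is not injective.
\end{proof}

\end{document}
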